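# Tree frames and the classification of polymodal provability logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Read $[n]\varphi$ as "$\varphi$ is provable in $T$ from true $\Pi_n$ sentences", where $T$ is a recursively axiomatized extension of Peano arithmetic. A provability logic is the set of modal formulas all of whose arithmetical instances are provable in a given metatheory. For the single modality $[0]$, these logics were classified by Artemov, Visser, Japaridze and Beklemishev, and **GL**, **D** and **S** are the basic examples. We classify them for the whole language of **GLP**, using finite trees with levels and pointers that generalize the models of **D**. For sound $T$, finitely many modal schemata imply another one if and only if they do so on these trees, and this relation is decidable. With finitely many modalities, the provability logics are exactly the sets closed under this relation. With all modalities, one infinitary rule must be added. Moreover, every schema is equivalent to a finite disjunction of generalized reflection conditions. Finally, with two modalities, continuum many provability logics share one closed fragment, whereas with one modality at most three do.

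## 1 Introduction

A *tree frame* is a finite tree with a distinguished node, in which every node except the root has a natural number as its *level* and a *pointer* to an earlier node. Tree frames extend the semantics of Japaridze's logic **D**. A model of **D** consists of a GL-model, an infinite tail below it, and a bottom world below the tail. In the corresponding frame, one node stands for the tail and another for the bottom (Figure 1).

```
    GL-model
       |
      t_1                  v   level 1, points to a   (tail)
      t_2    tail          |
       :                   a   level 0, points to o   (bottom)
      t_ω    bottom        |
                           o   root
```
*Figure 1. (Left) A model of **D**. (Right) The tree frame for **D**.*

Let $T$ be a recursively axiomatized extension of Peano arithmetic PA, and let $[n]$ express provability from $T$ and the true $\Pi_n$ sentences. The *provability logic* $\mathrm{PL}_T(U)$ consists of the modal formulas all of whose arithmetical instances are theorems of $U$. To determine these logics is to determine which modal schemata imply which.

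For the single modality $[0]$ the answer is known. Solovay [17] identified **GL** and **S**, and Japaridze [11] found **D** between them. Following work of Artemov [1] and Visser [18], Beklemishev [3] proved that every provability logic belongs to one of four series $\mathbf{GL}_\alpha$, $\mathbf{GL}^-_\beta$, $\mathbf D_\beta$, $\mathbf S_\beta$. Kashima, Kurahashi, Iwata and Morioka [12] gave sequent calculi for **D** by treating the three parts of its models separately; see [15] for a recent application.

Less is known for the full language. Japaridze [11] determined $\mathrm{PL}_T(T)=\mathbf{GLP}$ for $T=\mathrm{PA}$, as well as the logic of true arithmetic (see also [6, 10]). Ignatiev [10] described the closed fragment. Berger, Beklemishev and Tompits [8] added variables for sentences of bounded complexity. We know of no classification for two or more of these modalities. (Classifying the joint logics of two r.e. theories, as discussed in [2], is a different problem.)

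We give such a classification. Write $\Gamma\Vdash\varphi$ if $\varphi$ is valid in every tree frame in which all members of $\Gamma$ are valid.

> Let $T$ be sound. For finite $\Gamma$, the instances of $\Gamma$ imply those of $\varphi$ over PA if and only if $\Gamma\Vdash\varphi$, and this is decidable. In a language with finitely many modalities, the provability logics are exactly the sets closed under $\Vdash$. In the full language, they are the sets closed under an infinitary version of $\Vdash$.

The results allow variables ranging over $\Sigma_n$ sentences, so they cover the local reflection schemata at all levels. We also give a normal form for schemata and complete invariants for the logic of a model of arithmetic.

The idea is to order the true $\Sigma_1$ sentences of a model by their least witnesses, then the true $\Sigma_2$ sentences, and so on. A node records an initial part of this history. Its pointer records the last stage of the history at which everything provable is true in the model. One Solovay construction realizes any such pattern in arithmetic. The same construction, run twice at each stage of a history, transfers refutations from a frame to a model given in advance.

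**Remark 1.1.** Several ingredients have precedents. Solovay functions with levels come from [6, 10, 11]. Restricting the available axioms by the time of an earlier move comes from the work of Berarducci [7] and Shavrukov [16] on interpretability. Steering a Solovay function by given sentences occurs in [1, 3]. The gluing in Section 6 is modelled on the uniform version of Solovay's theorem (see [2]), and Section 7 is analogous to finite duality for trees [14].

Section 2 contains the definitions and states the results. Section 3 develops basic properties of frames. Sections 4 and 5 pass from frames to arithmetic and back. Section 6 proves the classification and Section 7 the normal form. Section 8 compares one modality with two.

## 2 Preliminaries and results

Formulas are built from variables, $\bot$, $\to$ and $[0],[1],\dots$, with $\langle n\rangle=\neg[n]\neg$. There are infinitely many *unsorted* variables, and infinitely many variables of each *sort* $n\in\omega$. An *atom of sort $n$*, or *$n$-atom*, is a variable of sort $n$ or a formula $[n]\psi$. A formula is *positive* if it is built from $\top$ by $\wedge$ and the $\langle n\rangle$.

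For $N\ge1$, $\mathrm{Form}_N$ is the set of formulas in which only atoms of sort $<N$ occur, and $\mathcal L_N$ is its subset without sorted variables. Thus $\mathcal L_1$ is the language of **GL**, and $\bigcup_N\mathcal L_N$ is that of **GLP**.

Throughout, $T$ is an elementarily axiomatized theory in the language of PA, and PA proves that $T$ extends PA. A metatheory $U$ is any extension of PA in this language. We measure arithmetical complexity up to equivalence in PA. The $\Delta_{n+1}$ formulas are then closed under connectives and bounded quantifiers.

Let $\mathrm{Pr}_n(k,\varphi)$ say that $\varphi$ is derivable in predicate logic from axioms of $T$ with codes $\le k$ and finitely many true $\Sigma_{n+1}$ sentences. It has the form $\exists z\,\mathrm{Prf}_n(z,k,\varphi)$ with $\mathrm{Prf}_n\in\Delta_{n+1}$. Put $[n]\varphi:=\exists k\,\mathrm{Pr}_n(k,\varphi)$. This is equivalent in PA to the usual definition. PA proves the following standard facts (see [5, 9]).

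- **(A1)** Löb's derivability conditions for each $[n]$, and $[n]\varphi\to[n+1]\varphi$.
- **(A2)** $\sigma(\vec v)\to[n]\sigma(\dot{\vec v})$ for every $\Sigma_{n+1}$ formula $\sigma$.
- **(A3)** $\forall k\,[0](\mathrm{Pr}_n(\dot k,\varphi)\to\varphi)$ for every sentence $\varphi$ (formalized essential reflexivity).

A *realization* $f$ sends variables to sentences, and variables of sort $n$ to $\Sigma_{n+1}$ sentences. It extends to all formulas in the obvious way, and we call $f(\varphi)$ an *instance* of $\varphi$. Variable-free formulas are identified with their instances.

We write $\Gamma\models_T\varphi$ if PA together with all instances of members of $\Gamma$ proves all instances of $\varphi$. We call $T$ *tall* if $\mathrm{PA}+\{\langle n\rangle\top:n\in\omega\}$ is consistent. Every sound $T$ is tall.

**Definition 2.1.** A *structure* is a set with relations $\le_n$ and $R_n$ ($n\in\omega$) satisfying the following, where $u\equiv_nv$ means $u\le_nv\le_nu$.

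- **(S1)** $\le_n$ is a preorder, and $u\le_{n+1}v$ implies $u\equiv_nv$.
- **(S2)** $R_{n+1}\subseteq R_n\subseteq{\le_n}$.
- **(S3)** $u\le_nu'\,R_n\,v$ implies $u\,R_n\,v$.

A *homomorphism* is a map preserving all these relations. We put $G(u)=\{u\}\cup\{v:u\,R_0\,v\}$.

Each $R_n$ is transitive, and $G(u)$ is closed under $R_n$-successors. Variable-free formulas are evaluated by Kripke semantics with the relations $R_n$. Homomorphisms preserve the truth of positive formulas. We use three kinds of structures.

*Completions.* Let $X$ be the compact space of complete consistent extensions of PA. Put $x\le_ny$ if every $\Sigma_{n+1}$ sentence in $x$ is in $y$. Put $x\,R_n\,y$ if $[n]\varphi\in x$ always implies $\varphi\in y$. By (A1) and (A2), $X$ is a structure, and
$$[n]\varphi\in x\iff \varphi\in y\text{ for all }y\text{ with }x\,R_n\,y.\tag{$*$}$$
So a variable-free formula is true at $x$ exactly when it belongs to $x$. The set $G(x)$ is compact. We say that $x$ *validates* $\varphi$ if it contains all instances of $\varphi$.

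*Types.* Let $\Psi$ be a finite set of formulas closed under subformulas. A *$\Psi$-type* is a subset of $\Psi$ that respects the truth tables of $\bot$ and $\to$. Put $t\le_ns$ if $t$ and $s$ have the same atoms of sort $<n$, and every $n$-atom in $t$ is in $s$. Put $t\,R_n\,s$ if moreover $\psi\in s$ whenever $[m]\psi\in t$ and $m\le n$. This gives a structure $\mathrm{Ty}(\Psi)$. For a realization $f$, we put $\mathrm{tp}_f(x)=\{\psi\in\Psi:f(\psi)\in x\}$.

The third kind of structure is the following.

**Definition 2.2.** A *tree* is a finite tree $(W,\sqsubseteq)$ with root $o$, in which each $v\ne o$ has a level $\mathrm{lev}(v)\in\omega$ and a pointer $\mathrm{pt}(v)\sqsubset v$. Levels must be weakly increasing along branches.

Let $u|n$ be the last node of level $\le n$ on the path to $u$, or $o$ if there is none. In particular $u|{-1}=o$. Define
$$u\le_nv\iff u|(n-1)=v|(n-1)\ \text{ and }\ u|n\sqsubseteq v|n,$$
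$$u\,R_n\,v\iff u\le_nv,\ \ v\neq o\ \text{ and }\ u|n\sqsubseteq\mathrm{pt}(v).$$
A *frame* is a tree in which the children of $o$ have level $0$, together with a distinguished node $w\ne o$.

Equivalently, $u\le_nv$ says that $v$ is reached from $u|n$ by going up through nodes of level $\ge n$. Conditions (S1)–(S3) are immediate.

The *skeleton* of a node $a$ is the positive formula
$$A_a=\bigwedge\{\langle\mathrm{lev}(b)\rangle A_b: b\text{ is a child of }a\}.$$
The skeleton $A_S$ of a tree $S$ is that of its root.

**Definition 2.3.** A *witness tree* for a $\Psi$-type $t$ and a number $n$ is a tree with types $t_a$ attached to its nodes, such that $t_o=t$, every pointer is the parent, and the children are as follows.

- The root has one child for each $[m]\psi\in\Psi\setminus t$ with $m=n$.
- Any other node $a$ has one child for each $[m]\psi\in\Psi\setminus t_a$ with $m\ge\mathrm{lev}(a)$.
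- The child $b$ of $a$ for $[m]\psi$ has level $m$, and satisfies $t_a\,R_m\,t_b$, $[m]\psi\in t_b$ and $\psi\notin t_b$.

The type $t$ is *supported* at a point $u$ of a structure if, for each $n$, there is a witness tree $S$ for $(t,n)$ with $A_S$ true at $u$.

Along a branch, a formula $[m]\psi$ stays in the types once it has been used. So branches have length at most $|\Psi|$, and there are only finitely many witness trees over $\Psi$.

**Definition 2.4.** A *coloring* of a frame is a homomorphism $\ell:G(w)\to\mathrm{Ty}(\Psi)$ such that $\ell(u)$ is supported at $u$ for every $u\in G(w)$. The frame *refutes* $\varphi$ if $\varphi\notin\ell(w)$ for some coloring with $\Psi=\mathrm{Sub}(\varphi)$. Otherwise it *validates* $\varphi$. We write $\Gamma\Vdash\varphi$ if every frame validating all members of $\Gamma$ validates $\varphi$.

If $\Psi\subseteq\mathrm{Form}_N$, it suffices to check the conditions on a coloring for $n<N$. Validity in a given frame is therefore decidable.

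**Example 2.5.** Take the tree in Figure 1 with $w=a$, and let $\Psi\subseteq\mathcal L_1$. We have $a\equiv_0v$ and $a\,R_0\,v\,R_0\,v$. A coloring is a pair of types $t=\ell(a)$ and $s=\ell(v)$ with the same boxed formulas, such that $s\,R_0\,s$ and $(s,0)$ has a witness tree.

Put a tail of type $s$ and a bottom of type $t$ below this witness tree. The result is a model of **D** with a constant tail. Conversely, in such a model the types along the tail stabilize and give a coloring. By the completeness of **D** for these models (see [12, §2]), the frame validates exactly **D** in $\mathcal L_1$. With $w=v$ we obtain **S** in the same way.

Our first theorem, proved in Section 6, concerns finitely many schemata.

**Theorem 2.6 (Completeness and decidability).** *Let $T$ be tall and let $\Gamma\cup\{\varphi\}\subseteq\mathrm{Form}_N$ be finite. There is a number $B$, computable from $\Gamma$, $\varphi$ and $N$, such that the following are equivalent.*

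1. *$\Gamma\models_T\varphi$.*
2. *$\Gamma\Vdash\varphi$.*
3. *Every frame with at most $B$ nodes and levels $\le N$ that validates $\Gamma$ also validates $\varphi$.*

*In particular, this relation is decidable and independent of $T$. The implication $(3)\Rightarrow(1)$ holds for every $T$.*

Let $\varphi^M$ result from $\varphi$ by replacing its unsorted variables with distinct new variables of sort $M$. In the next theorem, also proved in Section 6, the main cases are $\Lambda=\mathcal L_N$ and $\Lambda=\bigcup_N\mathcal L_N$.

**Theorem 2.7 (Classification).** *Let $T$ be tall, let $\Lambda$ be any set of formulas, and let $L\subseteq\Lambda$. The following are equivalent.*

1. *$L=\mathrm{PL}_T(U)\cap\Lambda$ for some metatheory $U$.*
2. *$L$ contains each $\varphi\in\Lambda$ such that, for every $M$, some finite $\Gamma\subseteq L$ satisfies $\Gamma\Vdash\varphi^M$.*

*If $\Lambda\subseteq\mathrm{Form}_N$, these are also equivalent to the following.*

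3. *$L$ contains each $\varphi\in\Lambda$ such that $\Gamma\Vdash\varphi$ for some finite $\Gamma\subseteq L$.*

*For arbitrary $T$, condition (1) implies (2) and (3).*

A *diagram* is a finite set $\mathfrak D$ with a distinguished element $i_0$, finitely many relations named $\le_n$ and $R_n$, and a variable-free label $\theta_i$ for each element $i$. An *attempt* at $x\in X$ is a map $e:\mathfrak D\to G(x)$ with $e(i_0)=x$ and $\theta_i\in e(i)$ for all $i$. We say that $x$ *realizes* $\mathfrak D$ if some attempt preserves the relations.

For example, $i_0\,R_0\,i_0$ expresses local reflection, and $i_0\,R_0\,i_1\le_0i_0$ expresses local $\Sigma_1$-reflection. The following is proved in Section 7.

**Theorem 2.8 (Normal form).** *From a formula $\gamma$ one can compute finitely many diagrams such that, for every $T$ and every $x\in X$, the following are equivalent.*

1. *$x$ validates $\gamma$.*
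2. *$x$ realizes one of these diagrams.*

## 3 Basic properties of frames

**Lemma 3.1.** *The map $\mathrm{tp}_f:X\to\mathrm{Ty}(\Psi)$ is a homomorphism, and $\mathrm{tp}_f(x)$ is supported at $x$.*

*Proof.* The first assertion holds because instances of $n$-atoms are $\Sigma_{n+1}$. For the second, build a witness tree together with points $x_a$, starting from $x_o=x$, so that $t_a=\mathrm{tp}_f(x_a)$. If $[m]\psi\notin t_a$, Löb's theorem and $(*)$ give an $R_m$-successor $x_b$ of $x_a$ that contains $f([m]\psi)$ but not $f(\psi)$. The process stops by the bound on branches, and $A_a$ is true at $x_a$ for every $a$. ∎

**Lemma 3.2.** *In any tree, if $a\sqsubset v$, then $A_a$ is false at $v$.*

*Proof.* Use induction on the height of the subtree at $a$. Let $b\sqsubseteq v$ be a child of $a$, of level $m$. If $A_a$ is true at $v$, then $A_b$ is true at some $v'$ with $v\,R_m\,v'$. But $b\sqsubseteq v|m\sqsubseteq\mathrm{pt}(v')\sqsubset v'$, contrary to the induction hypothesis. ∎

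Fix a coloring $\ell$ of a frame $\mathfrak F$, with $\Psi\subseteq\mathrm{Form}_N$. A *station* is a pair $(a,n)$ with $n<N$ and $a=u|n$ for some $u\in G(w)$. For each station, choose such a node $u_{a,n}$ and a witness tree $S_{a,n}$ for $(\ell(u_{a,n}),n)$ whose skeleton is true at $u_{a,n}$.

The *expansion* $\mathfrak F^+$ is obtained by attaching each $S_{a,n}$ to $\mathfrak F$, identifying its root with $a$. The added nodes are called *new*. Relations between old nodes are unchanged. In $\mathfrak F^+$, the set generated by $w$ is
$$G^+(w)=G(w)\cup\{\text{new nodes}\}.$$
Extend $\ell$ to $\ell^+$ by the types attached to the new nodes.

**Lemma 3.3.**

1. *$\ell^+$ is a homomorphism on $G^+(w)$.*
2. *There is a homomorphism $h:G^+(w)\to G(w)$ that fixes $G(w)$ pointwise.*
3. *If $v\in G^+(w)$ and $[k]\psi\in\Psi\setminus\ell^+(v)$, then $v|k$ has a new child $b$ of level $k$ with $\psi\notin\ell^+(b)$.*

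*Proof.* For a new node $b$ of $S_{a,n}$, let $b^-$ be its parent if that is new, and $u_{a,n}$ otherwise. Let $\pi$ be a map from $G^+(w)$ to a structure that is a homomorphism on $G(w)$, and that satisfies $\pi(b^-)\,R_{\mathrm{lev}(b)}\,\pi(b)$ for all new $b$. We show that $\pi$ is a homomorphism.

Fix $k$. For old $v$ put $v^*=v$. For a new node $v$ of $S_{a,n}$, put $v^*=v|k$ if $n\le k$, and $v^*=u_{a,n}$ if $n>k$. Then $v^*\equiv_kv$ and $\pi(v^*)\equiv_k\pi(v)$. So, to check that $v\le_kv'$ or $v\,R_k\,v'$ is preserved, we may assume $v=v^*$.

If $v$ is new, then $v\,R_k\,v$ fails, and any $v'\neq v$ with $v\le_kv'$ lies above $v$ through levels $\ge k$. This gives $\pi(v)\,R_k\,\pi(v')$.

If $v$ is old and $v'$ is a new node of $S_{a,n}$, then $v'|(k-1)=v|(k-1)$ is old, so $k\le n$. Also $v|k\sqsubseteq a$, so $v\le_ku_{a,n}$. Hence $\pi(v)\le_k\pi(u_{a,n})\,R_n\,\pi(v')$, and again $\pi(v)\,R_k\,\pi(v')$. The case of two old nodes holds by assumption.

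Taking $\pi=\ell^+$ gives (1). For (2), use the truth of the skeletons to choose $h(b)$ successively, so that $h(b^-)\,R_{\mathrm{lev}(b)}\,h(b)$ and $A_b$ is true at $h(b)$.

For (3), if $v|k$ is new, it has the same $k$-atoms as $v$, and Definition 2.3 applies. Otherwise $(v|k,k)$ is a station and $u_{v|k,k}\equiv_kv$, so the root of $S_{v|k,k}$ has the required child. ∎

**Lemma 3.4.** *Let $Y\subseteq X$ be compact and closed under $R_0$-successors. Suppose that $d:Y\to G^+(w)$ satisfies the following.*

- *(i) Each fibre of $d$ is defined within $Y$ by a sentence.*
- *(ii) $d$ preserves $\le_n$ and $R_n$ for $n<N$.*
- *(iii) If $b$ is a new child of $d(y)|n$ of level $n$, then $b=d(z)$ for some $z$ with $y\,R_n\,z$.*

*Then some realization $f$ satisfies $\mathrm{tp}_f(y)=\ell^+(d(y))$ for all $y\in Y$.*

*Proof.* For a variable $p\in\Psi$, let $Y_p=\{y\in Y:p\in\ell^+(d(y))\}$. By (i), a sentence $f(p)$ defines $Y_p$ within $Y$.

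If $p$ has sort $n$, no point of $Y_p$ is $\le_n$ a point of $Y\setminus Y_p$. So each such pair is separated by a $\Sigma_{n+1}$ sentence. Both sets are compact, so $f(p)$ can be chosen $\Sigma_{n+1}$.

Now use induction on formulas and $(*)$. If $[n]\psi\in\ell^+(d(y))$, apply (ii) and Lemma 3.3(1). If not, apply Lemma 3.3(3) and (iii). ∎

## 4 From frames to arithmetic

The following construction is used in both directions. The sentence $E$ will be needed in Section 5.

**Lemma 4.1.** *Let $W$ be a tree in which all children of $o$ have level $n_0$, and let $E$ be a $\Sigma_{n_0+1}$ sentence. There is a map $c:X\to W$, with each fibre defined by a sentence, that has the following properties.*

- *(a) If $x\le_ny$, then $c(x)\le_nc(y)$.*
- *(b) If $x\,R_n\,y$ and $c(x)|n\ne o$, then $c(x)\,R_n\,c(y)$.*
- *(c) Let $c(x)|n=a$, and let $b$ be a child of $a$ of level $n$ with $\mathrm{pt}(b)=a$. If $a\ne o$ or $E\notin x$, then $c(y)=b$ for some $y$ with $x\,R_n\,y$.*
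- *(d) If $E\in x$, $c(x)=o$ and $x\le_{n_0}y$, then $c(y)=o$.*
- *(e) Let $n_0=0$ and $E=\bot$. If $x_0\in X$ contains all $\langle n\rangle\top$, there is a homomorphism $e:W\to X$ with $e(o)=x_0$ and $c\circ e=\mathrm{id}$.*

*Proof.* Write $E$ as $\exists s\,\varepsilon(s)$ with $\varepsilon\in\Delta_{n_0+1}$. We define in PA a *run*, consisting of a path $o=v_0,v_1,\dots,v_r$ and times $0=\tau_0<\tau_1<\dots<\tau_r$. By the diagonal lemma, the definition may refer to sentences $\lambda_v$ saying that the run ends at $v$.

Suppose the run is defined up to $(v_i,\tau_i)$. A child $b$ of $v_i$, with $\mathrm{pt}(b)=v_j$, is *enabled* at time $\tau>\tau_i$ if both of the following hold.

- There are $z,k\le\tau$ with $\mathrm{Prf}_{\mathrm{lev}(b)}(z,k,\neg\lambda_b)$, where $k\le\tau_{j+1}$ in case $j<i$.
- If $i=0$, no $s\le\tau$ satisfies $\varepsilon$.

If no child is ever enabled, the run stops. Otherwise, choose an enabled pair $(b,\tau)$ with least level, then least time, then first in a fixed enumeration of the nodes. This is $(v_{i+1},\tau_{i+1})$. The tree is finite, so the recursion unfolds into a single formula. PA proves that exactly one $\lambda_v$ holds. Let $c(x)$ be the node $v$ with $\lambda_v\in x$.

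Let $\mathrm{Run}_v(\vec\tau)$ say that the run begins with the path to $v$, at the times $\vec\tau$. If $v$ has level $m$, this formula is $\Delta_{m+1}$, by induction along the path. Indeed, being enabled at a given time is $\Delta_{m+1}$ for a child of level $m$. Never being enabled is $\Pi_m$ for a child of lower level.

(Proof of (a)) "The run passes through $v$" is $\Sigma_{\mathrm{lev}(v)+1}$. Hence $c(x)|n\sqsubseteq c(y)|n$. For $n>0$ we also have $x\equiv_{n-1}y$, which gives $c(x)|(n-1)=c(y)|(n-1)$.

(Proof of (b)) Put $a=c(x)|n$ and $v=c(y)$. By (a), $a\sqsubseteq v$, and it remains to show $a\sqsubseteq\mathrm{pt}(v)$. Suppose not. On the path to $v=v_r$, write $a=v_i$ and $\mathrm{pt}(v)=v_j$, where $j<i\le r$. PA proves
$$\mathrm{Run}_a(\vec\tau)\wedge\lambda_v\to\mathrm{Pr}_{\mathrm{lev}(v)}(\tau_i,\neg\lambda_v).$$
Indeed, the number $k$ used in the last move is at most $\tau_{j+1}\le\tau_i$. This is required explicitly if $j<r-1$, and follows from $k\le\tau_r$ if $j=r-1$.

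In a model of $x$, take the times $\vec\tau$ up to $a$. By (A2), $\mathrm{Run}_a(\vec\tau)$ is $[n]$-provable there. By (A3) for $\tau_i$, so is $\neg\lambda_v$. This contradicts $x\,R_n\,y$ and $\lambda_v\in y$.

(Proof of (c)) Otherwise $[n]\neg\lambda_b\in x$. Then $b$ is enabled at some time, and the run moves from $a$ to a child of level $\le n$. This contradicts $c(x)|n=a$.

(Proof of (d)) The theory $x$ contains the $\Sigma_{n_0+1}$ sentence "some $s$ satisfies $\varepsilon$, and no child of $o$ is enabled before time $s$". This sentence implies $\lambda_o$.

(Proof of (e)) First, $c(x_0)=o$. Indeed, if $c(x_0)=v\ne o$, then $x_0$ contains both $[m]\neg\lambda_v$ and $[m]\lambda_v$ for large $m$, which is impossible.

Put $e(o)=x_0$ and proceed up the tree. Let $b=v_{i+1}$ be a child of $a=v_i$, with level $n$ and pointer $v_j$. Put $m=\mathrm{lev}(v_{j+1})$, so that $m\le n$. We find $e(b)$ with
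$$\lambda_b\in e(b),\qquad e(a)\le_ne(b),\qquad e(v_j)\,R_m\,e(b).\tag{$\dagger$}$$
Suppose that there is no such completion. Then $\neg\lambda_b$ follows in predicate logic from finitely many $\Sigma_{n+1}$ sentences in $e(a)$ and one sentence $\varphi$ with $[m]\varphi\in e(v_j)$. (Any axioms of PA that are needed can be included in $\varphi$.) Hence $e(a)$ contains
$$\forall k\,\big(\mathrm{Pr}_m(k,\varphi)\to\mathrm{Pr}_n(k,\neg\lambda_b)\big).$$

If $j=i$, it follows that $b$ is enabled at some time according to $e(a)$. This contradicts $\lambda_a\in e(a)$.

Let $j<i$. According to $e(v_j)$, no child of $v_j$ is ever enabled. So $e(v_j)$ contains the $\Sigma_{m+1}$ sentence
$$\exists\vec\tau\,\exists k\,\big(\mathrm{Run}_{v_j}(\vec\tau)\wedge\mathrm{Pr}_m(k,\varphi)\wedge v_{j+1}\text{ is not enabled at any time}\le k\big).$$
The nodes $v_{j+1},\dots,v_i$ have levels $\ge m$, so $e(v_j)\le_me(a)$. Thus this sentence belongs to $e(a)$. In a model of $e(a)$ the run passes through $v_{j+1}$, so the witness $k$ is less than $\tau_{j+1}$. Again $b$ is enabled at some time, a contradiction. This establishes $(\dagger)$.

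Finally, let $u\le_kv$. By $(\dagger)$ and (S1), $e(u)\equiv_ke(u|k)\le_ke(v)$. If moreover $u\,R_k\,v$, then $e(u|k)\le_ke(\mathrm{pt}(v))\,R_m\,e(v)$ for some $m\ge k$. Hence $e(u)\,R_k\,e(v)$. ∎

**Proposition 4.2.** *Suppose that a frame $\mathfrak F$ refutes $\varphi$. There is a realization $f$ with the following property. For every $x_0\in X$ containing all $\langle n\rangle\top$, there is $x\ge_0x_0$ such that $f(\varphi)\notin x$ and $x$ validates every formula valid in $\mathfrak F$.*

*Proof.* Take a coloring $\ell$ refuting $\varphi$, and apply Lemma 4.1 to its expansion $\mathfrak F^+$ with $E=\bot$. Put $Y=c^{-1}(G^+(w))$. By (a) and (b), $Y$ is closed under $R_0$-successors and $c$ is a homomorphism on $Y$. By (c), Lemma 3.4 applies with $d=c$. It gives a realization $f$, which does not depend on $x_0$.

Take $e$ from (e), and put $x=e(w)$. Then $x_0\le_0x$ and $\mathrm{tp}_f(x)=\ell(w)$, so $f(\varphi)\notin x$.

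Suppose that $g(\gamma)\notin x$ for a realization $g$. Consider the homomorphism $\mathrm{tp}_g\circ e$ from $G(w)$ to $\mathrm{Ty}(\mathrm{Sub}(\gamma))$. By Lemma 3.1, its value at $u$ is supported at $e(u)$. With $h$ from Lemma 3.3, the homomorphism $h\circ c:Y\to G(w)$ sends $e(u)$ to $u$ and preserves positive formulas. So this value is also supported at $u$. Hence $\mathfrak F$ refutes $\gamma$. ∎

## 5 From arithmetic to frames

In this section $T$ is arbitrary. Fix $x\in X$, a realization $f$, and a finite set $\Phi\subseteq\mathrm{Form}_N$ closed under subformulas. For each $n$-atom $\alpha\in\Phi$, write $f(\alpha)$ as $\exists s\,\varepsilon_\alpha(s)$ with $\varepsilon_\alpha\in\Delta_{n+1}$.

The *history* $H(y)$ of $y\in X$ lists the atoms in $\mathrm{tp}_f(y)$. They are ordered by sort, then by least witness according to $y$, and then by a fixed enumeration.

For a sequence ending in an $n$-atom, the statement that the history begins with this sequence is $\Sigma_{n+1}$. The part of sort $<n$ is specified by a Boolean combination of $\Sigma_n$ sentences. The rest asserts the existence of witnesses satisfying a $\Delta_{n+1}$ condition.

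We define a frame $\mathfrak F(x,f,\Phi)$ with the following nodes.

- The root $o$.
- Above $o$, the initial segments of the histories $H(y)$ for $y\in G(x)$, ordered by extension. The empty sequence has level $0$, and any other sequence has the sort of its last atom as its level. All these nodes point to $o$.
- For each $y\in G(x)$, a leaf $c(y)=(H(y),\mathrm{tp}_f(y))$ of level $N$, which is a child of $H(y)$. It points to the longest initial segment $a$ of $H(y)$ such that $\psi\in\mathrm{tp}_f(y)$ for every $[m]\psi$ occurring in $a$.

The distinguished node is $w=c(x)$. The number of nodes is bounded by a computable function of $|\Phi|$.

**Lemma 5.1.**

1. *$c$ maps $G(x)$ onto $G(w)$, and preserves $\le_n$ and $R_n$ for $n<N$.*
2. *The map $c(y)\mapsto\mathrm{tp}_f(y)$ is a homomorphism from $G(w)$ to $\mathrm{Ty}(\Phi)$.*
3. *A positive formula $A\in\Phi$ is true at $c(y)$ if and only if $A\in y$.*
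4. *If $\varphi\in\Phi$ and $f(\varphi)\notin x$, then the frame refutes $\varphi$.*

*Proof.* For $n<N$, the node $c(y)|n$ is the part of $H(y)$ of sort $\le n$.

(1) The complexity of histories gives preservation of $\le_n$, as in Lemma 4.1(a). If $y\,R_n\,z$, then $f(\psi)\in z$ for each $[m]\psi$ in $c(y)|n$. Thus $c(y)|n\sqsubseteq\mathrm{pt}(c(z))$. So all leaves lie in $G(w)$. No other node does, since $w|0\neq o$.

(2) This follows directly from the definitions of the histories and pointers.

(3) One direction follows from (1). The other follows from (2) by induction on $A$.

(4) Restrict the map in (2) to $\mathrm{Sub}(\varphi)$. Its values are supported, by Lemma 3.1 and (1). ∎

Call $\Phi$ *adequate* for $\gamma$ if it contains $\gamma$ and the skeletons of all witness trees over $\mathrm{Sub}(\gamma)$. The next proposition transfers refutations from the frame back to $x$.

**Proposition 5.2.** *If $\Phi$ is adequate for $\gamma$ and $x$ validates $\gamma$, then $\mathfrak F(x,f,\Phi)$ validates $\gamma$.*

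*Proof.* Suppose that a coloring $\ell$ refutes $\gamma$, and form its expansion. We construct $d:G(x)\to G^+(w)$ satisfying the hypotheses of Lemma 3.4, with $d(x)=w$. That lemma then gives an instance of $\gamma$ outside $x$.

The plan is to start a Solovay construction at each station and let it override $c$. Using two copies of each witness tree ensures that the value at $x$ is not overridden.

Fix a station $(a,n)$. A point $y\in G(x)$ *passes* it if $a\le_nc(y)$, and *stays* there if $c(y)|n=a$. Let $E$ be the disjunction of $f(\alpha)$ over the $n$-atoms $\alpha\in\Phi$ not occurring in $a$. A point passing the station stays there exactly when it does not contain $E$.

Glue two copies of $S_{a,n}$ at their roots. Apply Lemma 4.1 to this tree, with $n_0=n$ and this $E$, and call the resulting map $c_{a,n}$. Choose one copy to be *active*, so that $c_{a,n}(x)$ is not a non-root node of that copy. Identify the active copy with the copy of $S_{a,n}$ in the expansion.

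We say that $y$ *deviates* at $(a,n)$ if it passes this station and $c_{a,n}(y)$ is a non-root node of the active copy. Thus $x$ deviates nowhere.

**Claim 1.** *If $y$ stays at $(a,n)$, then $c_{a,n}(y)$ is the root.*

The skeleton of $S_{a,n}$ is a conjunction of $\langle n\rangle$-formulas and is true at $u_{a,n}$. Since $u_{a,n}\equiv_nc(y)$, it is true at $c(y)$. By adequacy and Lemma 5.1(3), it belongs to $y$.

Suppose that $b\sqsubseteq c_{a,n}(y)$ for a child $b$ of the root, in either copy. There is $z$ with $y\,R_n\,z$ and $A_b\in z$. By Lemma 4.1(b), $b\sqsubset c_{a,n}(z)$. Only modalities $\ge n$ occur in $A_b$, so repeated use of Lemma 4.1(b) shows that $A_b$ is true at $c_{a,n}(z)$. This contradicts Lemma 3.2, and proves Claim 1.

Order the stations passed by a point first by $n$ and then by $a$. This order is linear.

**Claim 2.** *Let $y\le_kz$ in $G(x)$, where $k<N$. The stations passed by $y$, up to and including $(c(y)|k,k)$, form an initial segment of those passed by $z$. At each of them before $(c(y)|k,k)$, the point $y$ deviates if and only if $z$ does.*

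The first assertion follows from $c(y)\le_kc(z)$. Consider an earlier station $(a,n)$. If $n<k$, then $y\equiv_nz$, so $c_{a,n}(y)|n=c_{a,n}(z)|n$.

If $n=k$, then $y$ passes the station without staying, so it contains the corresponding $E$. By Lemma 4.1(a) and (d), the nodes $c_{a,n}(y)$ and $c_{a,n}(z)$ are either both the root, or non-root nodes of the same copy. This proves Claim 2.

Define $d(y)=c_{a,n}(y)$ for the first station $(a,n)$ at which $y$ deviates. If there is none, put $d(y)=c(y)$. Then $d(x)=w$, and condition (i) of Lemma 3.4 holds. To check (ii) and (iii), fix $y$ and $k<N$.

*Case 1: $y$ first deviates at $(a,n)$ with $n\le k$.* By Claim 1, this station comes before $(c(y)|k,k)$. By Claim 2, every $z\ge_ky$ in $G(x)$ also first deviates there. So $d$ agrees with $c_{a,n}$ on all these points. Among the new nodes of $S_{a,n}$, the relations $\le_k$ and $R_k$ are the same in the glued tree and in the expansion. Conditions (ii) and (iii) follow from Lemma 4.1(a)–(c).

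*Case 2: $y$ deviates at no station $(a,n)$ with $n\le k$.* Put $a_0=c(y)|k$. A deviation at a higher level does not change this node, so $d(y)|k=a_0$. Let $y\le_kz$ in $G(x)$.

If $z$ never deviates, (ii) follows from Lemma 5.1(1). Otherwise, by Claim 2, its first deviation is at a station $(a,n)$ no earlier than $(a_0,k)$. Then $d(z)$ is reached from $a_0$ through levels $\ge k$, and $a_0\sqsubseteq a\sqsubseteq\mathrm{pt}(d(z))$. Hence $d(y)\,R_k\,d(z)$. This proves (ii).

For (iii), let $b$ be a new child of $a_0$ of level $k$. The point $y$ stays at $(a_0,k)$. By Claim 1 and Lemma 4.1(c), there is $z$ with $y\,R_k\,z$ and $c_{a_0,k}(z)=b$. By Claim 2, $z$ has no earlier deviation. Thus $d(z)=b$. ∎

## 6 Classification

*Proof of Theorem 2.6.* Let $\Phi$ be the least set that is closed under subformulas, contains $\varphi$, and is adequate for every member of $\Gamma$. Let $B$ be the bound on the size of the frames $\mathfrak F(x,f,\Phi)$.

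(Proof of $(1)\Rightarrow(2)$) If a frame validates $\Gamma$ and refutes $\varphi$, then tallness and Proposition 4.2 give a completion that validates $\Gamma$ but not $\varphi$.

(Proof of $(2)\Rightarrow(3)$) This is immediate.

(Proof of $(3)\Rightarrow(1)$) Suppose that $x$ validates $\Gamma$ and $f(\varphi)\notin x$. The frame $\mathfrak F(x,f,\Phi)$ has at most $B$ nodes and levels $\le N$. It refutes $\varphi$ by Lemma 5.1(4), and validates $\Gamma$ by Proposition 5.2. ∎

*Proof of Theorem 2.7.* Condition (1) holds if and only if $L$ contains every $\varphi\in\Lambda$ with $L\models_T\varphi$. For the nontrivial direction, let $U$ be PA together with all instances of members of $L$. It therefore suffices to compare $L\models_T\varphi$ with the conditions on $\varphi$ in (2) and (3).

Each of these conditions implies $L\models_T\varphi$, for any $T$, by Theorem 2.6. For (2), note that every instance of $\varphi$ is equivalent to an instance of some $\varphi^M$.

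Conversely, suppose that the condition in (2) fails for some $M$. Write $L$ as an increasing union of finite sets $\Gamma_k$. For each $k$, take a frame that validates $\Gamma_k$ and refutes $\varphi^M$, and let $f_k$ be the realization from Proposition 4.2. We glue the $f_k$ into one realization.

Put $V=\mathrm{PA}+\{\langle n\rangle\top:n\in\omega\}$. Following Kripke [13], take a $\Sigma_1$ formula $\sigma(v)$ saying that the first $V$-proof of a sentence of the form $\neg\sigma(\bar j)$ is a proof of $\neg\sigma(\bar v)$. PA proves that at most one number satisfies $\sigma$. Each theory $V+\sigma(\bar j)$ is consistent. Otherwise the first such proof would refute a true $\Sigma_1$ sentence, and $V$ would be inconsistent.

Let $p_1,\dots,p_r$ be the variables of $\varphi^M$, with sorts $n_1,\dots,n_r$. Using partial truth predicates, put
$$f(p_i)=\exists v\,\big(\sigma(v)\wedge\mathrm{Tr}_{\Sigma_{n_i+1}}((v)_i)\big).$$
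Let $j_k$ code the sequence $f_k(p_1),\dots,f_k(p_r)$. Apply Proposition 4.2 to a completion of $V+\sigma(\bar j_k)$. We obtain $x_k$ that contains $\sigma(\bar j_k)$, validates $\Gamma_k$, and omits $f_k(\varphi^M)$.

Every $y\in G(x_k)$ contains $\sigma(\bar j_k)$, and hence contains $f(p_i)\leftrightarrow f_k(p_i)$ for all $i$. By induction on formulas and $(*)$, $x_k$ omits $f(\varphi^M)$. By compactness, $\neg f(\varphi^M)$ is consistent with PA and all instances of members of $L$. Since $f(\varphi^M)$ is an instance of $\varphi$, we have $L\not\models_T\varphi$.

Finally, suppose that $\Lambda\subseteq\mathrm{Form}_N$ and the condition in (3) fails. By Theorem 2.6, each finite $\Gamma\subseteq L$ is validated by a frame with levels $\le N$ that refutes $\varphi$. In such a frame $\le_{N+1}$ is equality, so the same coloring refutes $\varphi^{N+1}$. Thus the condition in (2) fails too. ∎

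**Remark 6.1.** Condition (3) is insufficient for the full language. By (A1) and (A2), $\{\langle n\rangle\top:n\in\omega\}\models_T[0]p\to p$ for unsorted $p$. Now give $v$ level $n\ge1$ in Figure 1, with $w=a$. This frame validates $\langle m\rangle\top$ for all $m\le n$. It refutes $[0]p\to p$ if we make $p$ true only at $v$. So no finite subset implies this schema when $T$ is tall.

**Remark 6.2.** The theorem for one modality holds for extensions of elementary arithmetic (see [2]). Our proof uses induction in PA and the essential reflexivity (A3). We make no claim about finitely axiomatized base theories.

## 7 Normal forms

Fix $\gamma\in\mathrm{Form}_N$, and let $k$ be the number of atoms in $\Psi=\mathrm{Sub}(\gamma)$. A *profile* is a conjunction that contains exactly one of $A_S$ and $\neg A_S$ for each skeleton of a witness tree over $\Psi$. The profile true at a point determines which types are supported there.

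Consider diagrams labelled by profiles, with relations for $n<N$. Such a diagram is an *obstruction* if there is no relation-preserving map $\ell$ into $\mathrm{Ty}(\Psi)$ such that $\gamma\notin\ell(i_0)$ and each $\ell(i)$ is supported according to $\theta_i$. Any subset of $G(w)$ containing $w$ is a diagram of this kind, with its induced relations and true profiles.

**Lemma 7.1.** *If a frame validates $\gamma$, then $G(w)$ contains an obstruction with at most $2^{k(N+k)}+1$ elements.*

*Proof.* A *mark* is a pair $(\alpha,a)$, where $\alpha\in\Psi$ is an $n$-atom and $a$ is a node with $a|n=a$. A set $\mu$ of marks *fits* $v\in G(w)$ if some type $t$ supported at $v$ satisfies the following.

- An $n$-atom $\alpha$ is in $t$ exactly when $a\le_nv$ for some $(\alpha,a)\in\mu$.
- We have $\psi\in t$ whenever $a\,R_n\,v$ for some $([n]\psi,a)\in\mu$.
- If $v=w$, then $\gamma\notin t$.

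A set $Y\ni w$ fails to be an obstruction exactly when some $\mu$ fits all its members. Indeed, given $\ell$, take the marks $(\alpha,u|n)$ for $u\in Y$ and $n$-atoms $\alpha\in\ell(u)$. Conversely, the types given by $\mu$ preserve the relations, by (S1)–(S3).

A *position* is a triple $(\mu,a,n)$ with $n\le N$ and $a|n=a$, in which each mark $(\alpha,b)\in\mu$ has some sort $m\le n$ and satisfies $b\le_ma$. Its *region* is $\{v:a\le_nv\}$. Its *rank* is $N-n$ plus the number of unmarked atoms.

The position is *good for $Y$* if $\mu$ can be extended so as to fit all members of $Y$ in the region. Here we may add only marks at nodes of the region, for atoms of sort $\ge n$ that are unmarked in $\mu$.

Let $n<N$, and let $b=b|n$ lie in the region. The *successors at $b$* are $(\mu,b,n+1)$ and the positions $(\mu\cup(\Delta\times\{b\}),b,n)$, where $\Delta$ is a nonempty set of unmarked $n$-atoms. There are at most $2^k$ of them, and they have smaller rank.

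**Claim.** *A position with $n<N$ is good for $Y$ if and only if, for every such $b$, some successor at $b$ is good for $Y$.*

Given a suitable extension, let $\Delta$ consist of the $n$-atoms newly marked at some $b'\le_nb$. If $\Delta$ is empty, the added marks of sort $>n$ in $\{v:v|n=b\}$ show that $(\mu,b,n+1)$ is good. Otherwise, replace the marks for $\Delta$ by marks at $b$, and discard the added marks outside $\{v:b\le_nv\}$. On this set the prescribed atoms are unchanged. The requirements involving $R_n$ only become weaker, by (S3). So the successor for $\Delta$ is good.

For the converse, call $b$ *bad* if $(\mu,b,n+1)$ is not good for $Y$. The region is partitioned by the sets $\{v:b\le_nv\}$ for minimal bad $b$, and the sets $\{v:v|n=b\}$ for those $b$ with no bad node at or below them. Each part is the region of a good successor. The marks added for a part affect only that part. Their union is therefore a suitable extension. This proves the claim.

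We now show by induction on $r$ that a position of rank $r$ that is not good for $G(w)$ is not good for some subset of size at most $2^{kr}$. If $n=N$, no marks can be added, so one point suffices. Otherwise, choose $b$ at which no successor is good, and take the union of the subsets for its successors.

Apply this to $(\varnothing,o,0)$, and add $w$ to the resulting set. ∎

**Lemma 7.2.** *Suppose that $x$ realizes none of finitely many diagrams. There are $\Phi$ and $f$ such that, for every attempt $e$ at $x$ for any of them, $\mathrm{tp}_f\circ e$ fails to preserve the relations. This remains true when $\Phi$ is enlarged.*

*Proof.* The attempts for a diagram form a compact set, and each violates some relation. A violation is witnessed by a $\Sigma_{n+1}$ sentence in $e(i)\setminus e(j)$, or by a sentence $\varphi$ with $[n]\varphi\in e(i)$ and $\varphi\notin e(j)$. These conditions are open, so finitely many sentences suffice for all attempts. Let $f$ assign these sentences to variables $p$, of sort $n$ in the first case and unsorted in the second. Put $p$, respectively $[n]p$ and $p$, into $\Phi$. ∎

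*Proof of Theorem 2.8.* Take all obstructions of the size allowed in Lemma 7.1, up to isomorphism.

(Proof of $(2)\Rightarrow(1)$) If $e$ realizes an obstruction and $g(\gamma)\notin x$, then $\mathrm{tp}_g\circ e$ contradicts the definition of an obstruction, by Lemma 3.1.

(Proof of $(1)\Rightarrow(2)$) Suppose that $x$ validates $\gamma$ but realizes none of these diagrams. Take $\Phi$ and $f$ from Lemma 7.2, with $\Phi$ adequate for $\gamma$. By Proposition 5.2 and Lemma 7.1, the frame $\mathfrak F(x,f,\Phi)$ contains one of our obstructions. For each of its elements $u$, choose $e(u)\in G(x)$ with $c(e(u))=u$, taking $e(w)=x$. By Lemma 5.1(3), $e$ is an attempt. By Lemma 5.1(2), $\mathrm{tp}_f\circ e$ preserves the relations. This contradicts the choice of $\Phi$ and $f$. ∎

**Corollary 7.3.** *Two completions of PA validate the same formulas, with sorted variables allowed, if and only if they realize the same diagrams.*

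*Proof.* One direction is Theorem 2.8. For the other, suppose that $x'$ realizes $\mathfrak D$ and $x$ does not. Take $\Phi$ and $f$ from Lemma 7.2 for $x$, with $\Phi$ containing the labels. For a type $t$, let $\hat t$ be the conjunction of its members and the negations of the other members of $\Phi$. Consider
$$\bigvee_\ell\Big(\widehat{\ell(i_0)}\wedge\bigwedge_{i\in\mathfrak D}\big(\widehat{\ell(i)}\vee\langle0\rangle\widehat{\ell(i)}\big)\Big),$$
where $\ell$ ranges over the relation-preserving maps into $\mathrm{Ty}(\Phi)$ with $\theta_i\in\ell(i)$ for all $i$. The completion $x'$ validates this formula, while $x$ omits its instance under $f$. ∎

## 8 One modality and two

The next proposition explains why the classical list is short.

**Proposition 8.1.** *The formulas of $\mathcal L_1$ valid in a frame depend only on the first of the following conditions that it satisfies.*

- *(S) $w\,R_0\,w$.*
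- *(D) $w\,R_0\,v\equiv_0w$ for some $v$.*
- *(A) $w\,R_0\,v\,R_0\,v$ for some $v$.*
- *(F$_h$) The longest $R_0$-chain from $w$ has $h$ steps, where $h<\omega$.*

*Proof.* Let $\mathrm{ht}(u)\le\infty$ be the supremum of the lengths of $R_0$-chains from $u$. For a witness tree $S$ over formulas of $\mathcal L_1$, the skeleton $A_S$ is true at $u$ exactly when $S$ has height at most $\mathrm{ht}(u)$.

Given a coloring $\ell$, we choose types $s_i$ that are supported at height $i$ and satisfy $s_j\,R_0\,s_i$ for $j>i$. In case (F$_h$), take the colors along a longest chain.

In the other cases, let $s_\infty$ be the color of the reflexive node $w$ or $v$ in the condition. Take a witness tree for $(s_\infty,0)$, of height $h$. Let $s_{h-1},\dots,s_0$ be the types after the root on a longest branch, and put $s_i=s_\infty$ for $i\ge h$.

Any other frame of the same kind is now colored by sending its distinguished node to $\ell(w)$, and every other $u$ to $s_{\mathrm{ht}(u)}$. ∎

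The first two kinds give **S** and **D**, by Example 2.5. In Beklemishev's list, at most three logics have the same *closed fragment*, that is, the same variable-free formulas. They are $\mathbf{GL}_\beta$, $\mathbf D_\beta$ and $\mathbf S_\beta$. No such description is possible with a second modality.

**Theorem 8.2.** *For tall $T$, there are continuum many provability logics in $\mathcal L_2$ with the same closed fragment.*

*Proof.* Put
$$\eta_k=\langle1\rangle^k\top\wedge\neg\langle1\rangle^{k+1}\top,\qquad \chi_k=[0](\eta_k\to[1]p)\to[1]p,$$
$$C=\{\eta_1\}\cup\{\langle0\rangle\langle1\rangle^j\top:j\in\omega\}.$$
By Ignatiev [10], every variable-free formula of $\mathcal L_2$ is equivalent in **GLP** to a Boolean combination of words $\langle n_1\rangle\cdots\langle n_r\rangle\top$ with all $n_i\le1$. Each such word is equivalent to $\langle1\rangle^i\top$, or to $\langle1\rangle^i\top\wedge\langle0\rangle A$ for a word $A$. The formula $\langle0\rangle A$ follows from $\langle0\rangle\langle1\rangle^j\top$ for large $j$. Hence $C$ decides all variable-free formulas of $\mathcal L_2$.

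For $K\subseteq\{2,3,\dots\}$, let $L_K$ be the least provability logic in $\mathcal L_2$ containing $C$ and all $\chi_k$ with $k\in K$. It suffices to show that $\chi_k\notin L_K$ when $k\ge2$ and $k\notin K$. By the proof of Theorem 2.7, we need only consider finite subsets of the generators.

Given $k_1>\dots>k_r$ in $K$ and a number $j$, take the path
$$o,\ a,\ b_{k_1},\dots,b_{k_r},\ w,\ z.$$
Attach a side chain of $j$ nodes at $a$, and a side chain of $k_i$ nodes at each $b_{k_i}$. Give $a$ level $0$ and all later nodes level $1$, and let every pointer be the parent. All nodes of level $1$ are $R_0$-successors of $w$. The $R_1$-heights of $b_{k_i}$ and $w$ are $k_i$ and $1$.

A coloring contains $\langle1\rangle^m\top$ at a node exactly when its $R_1$-height is at least $m$, provided this formula is in $\Psi$. One direction holds because the coloring is a homomorphism, and the other follows from support. The frame therefore validates $\eta_1$, and $\langle0\rangle\langle1\rangle^m\top$ for $m<j$. It validates $\chi_{k_i}$ because $w\,R_0\,b_{k_i}\le_1w$.

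Now make $p$ false only at $z$, and evaluate by Kripke semantics. In $G(w)$, the formula $[1]p$ fails exactly at $w$ and the $b_{k_i}$. None of these nodes has height $k$. So $[0](\eta_k\to[1]p)$ is true throughout $G(w)$, and $\chi_k$ is false at $w$.

The resulting types form a homomorphism, by (S1)–(S3). They are supported, since $R_1$ is conversely well-founded and the only $[0]$-subformula is true. Thus the frame refutes $\chi_k$. ∎

Small frames also settle questions about local reflection.

**Example 8.3.** Let $p$ and $q$ have sort $1$. Take a path $o,a,w$ with levels $0,1$ and $\mathrm{pt}(w)=o$. Add a child $v_1$ of $a$ of level $2$, and a child $v_2$ of $w$ of level $1$, both pointing to $a$.

Both new nodes are $R_0$-successors of $w$, and $v_1\le_1w\le_1v_2$. So the frame validates $[0]p\to p$ and $[0]\neg p\to\neg p$. It refutes $[0](p\to q)\to(p\to q)$ if $p$ is true just at $w$ and $v_2$, and $q$ just at $v_2$.

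Hence, for tall $T$, local reflection for $\Sigma_2$ and $\Pi_2$ sentences together does not imply local reflection for their Boolean combinations (compare [4]). By Theorem 2.6, every question of this kind can be answered by a finite computation.

## References

[1] S. N. Artemov. On modal logics axiomatizing provability. *Math. USSR-Izv.* 27 (1986), 401–429.

[2] S. N. Artemov and L. D. Beklemishev. Provability logic. In *Handbook of Philosophical Logic*, 2nd ed., vol. 13, Springer, 2005, 189–360.

[3] L. D. Beklemishev. On the classification of propositional provability logics. *Math. USSR-Izv.* 35 (1990), 247–275.

[4] L. D. Beklemishev. Notes on local reflection principles. *Theoria* 63 (1997), 139–146.

[5] L. D. Beklemishev. Reflection principles and provability algebras in formal arithmetic. *Russian Math. Surveys* 60 (2005), 197–268.

[6] L. D. Beklemishev. A simplified proof of arithmetical completeness theorem for provability logic GLP. *Proc. Steklov Inst. Math.* 274 (2011), 25–33.

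[7] A. Berarducci. The interpretability logic of Peano arithmetic. *J. Symbolic Logic* 55 (1990), 1059–1089.

[8] G. Berger, L. D. Beklemishev and H. Tompits. A many-sorted variant of Japaridze's polymodal provability logic. *Logic J. IGPL* 26 (2018), 505–538.

[9] P. Hájek and P. Pudlák. *Metamathematics of First-Order Arithmetic.* Springer, 1993.

[10] K. N. Ignatiev. On strong provability predicates and the associated modal logics. *J. Symbolic Logic* 58 (1993), 249–290.

[11] G. Japaridze. *The modal logical means of investigation of provability.* Thesis, Moscow State University, 1986 (in Russian).

[12] R. Kashima, T. Kurahashi, S. Iwata and S. Morioka. Cut-free sequent calculi for the provability logic D. *Rev. Symbolic Logic*, 2025.

[13] S. A. Kripke. "Flexible" predicates of formal number theory. *Proc. Amer. Math. Soc.* 13 (1962), 647–650.

[14] J. Nešetřil and C. Tardif. Duality theorems for finite structures (characterising gaps and good characterisations). *J. Combin. Theory Ser. B* 80 (2000), 80–97.

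[15] M. Noguchi. Embeddings of propositional logics into the provability logics S and D. arXiv:2608.04620, 2026.

[16] V. Yu. Shavrukov. *The logic of relative interpretability over Peano arithmetic.* Preprint, Steklov Mathematical Institute, 1988 (in Russian).

[17] R. M. Solovay. Provability interpretations of modal logic. *Israel J. Math.* 25 (1976), 287–304.

[18] A. Visser. The provability logics of recursively enumerable theories extending Peano arithmetic at arbitrary theories extending Peano arithmetic. *J. Philos. Logic* 13 (1984), 97–113.
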